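\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\U}{\dot{\mathbf{U}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
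\newcommand{\End}{\operatorname{End}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\dodd}[1]{\delta_{#1,\mathrm{odd}}}

\title[DG categorification of odd quantum $sl(2)$]
{A short proof of the dg categorification theorem\\ for odd quantum $sl(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Egilmez and Lauda defined a differential on the odd categorified quantum group
for $sl(2)$ and computed the resulting Grothendieck ring. It specializes to
small quantum $sl(2)$ at a fourth root of unity and to a subring of quantum
$gl(1|1)$. We give a short proof of their theorem, including the existence of
the differential. We work in the Rouquier-style presentation and differentiate
only the maps that it inverts. No bubble, curl or cyclicity relation has to be
checked, and no divided powers are needed.
\end{abstract}

\maketitle
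\tableofcontents

\section{Introduction}

\subsection{Motivations from link homology}
The Alexander polynomial is a quantum invariant in two ways, through
$\mathfrak{sl}_2$ at a fourth root of unity and through $\mathfrak{gl}(1|1)$;
see \cite{Viro}. In both settings the Chevalley generators square to zero.
Egilmez and Lauda \cite{EgL}, motivated by the expected relation between odd
Khovanov homology and Heegaard Floer homology \cite{ORS}, obtained both algebras
from a single dg structure on the odd 2-category $\UU$ of \cite{ElL,BE}.

\subsection{Differentials on categorified quantum groups}
Khovanov \cite{Kh} observed that $E^2=0$ is categorified by a crossing whose
differential is the identity. Ellis and Qi \cite{ElQ} studied such a
differential on the odd nilHecke algebra, and \cite{EgL} extends it to $\UU$,
following the treatment of $p$-differentials on the even 2-category by Elias and
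Qi \cite{EQ}. The classification of differentials given conditionally in
\cite{EgL} was completed in \cite{DEL}. It is not needed for the
categorification theorem, and we do not discuss it.

The proof in \cite{EgL}, the only one we know of, has three stages. A derivation
is tested against the full diagrammatic presentation of $\UU$. A calculation
with bubbles, together with a reordering of the summands, then produces
``fantastic filtrations'' on $\E\F$ and $\F\E$. Finally, the Grothendieck ring
is found using the dg divided power modules of \cite{ElQ}, a derived Morita
equivalence, a theorem on positive dg algebras, and a K\"unneth formula.

\subsection{Main results}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} below are the main results
\cite[Theorem 9.9, Corollary 9.10]{EgL}: over any field of characteristic other
than $2$, there is an isomorphism
\[
 \U_{\R}\cong K_0(\UU,\partial_\alpha)
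 \quad\text{of algebras over}\quad
 \R=\Z[q^{\pm1},\pi]/(\pi^2-1,\,1+q^2\pi).
\]
We shorten each of the three stages.
\begin{enumerate}
\item Brundan and Ellis \cite{BE}, following \cite{Rou,Br}, present $\UU$ by
four generators, the odd nilHecke and adjunction relations, and the
invertibility of certain maps. A derivation extends uniquely to an inverse, so
only the first two kinds of relation need checking
(Proposition~\ref{prop:diff}).
\item The differential of each map being inverted is zero or factors through the
next one in the list. This gives the filtrations, in their natural order, without
any formula for the inverses (Proposition~\ref{prop:filt}).
\item The words $\E\E$ and $\F\F$ are contractible, and a direct induction
computes $K_0$ from the few words that remain (Proposition~\ref{prop:K0}).
\end{enumerate}
The differential is that of \cite{EgL}, and the plan of combining filtrations
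with positivity is that of \cite{EQ}. The induction in (3) adapts arguments of
Schn\"urer \cite{Sch} and Dugas \cite[Lemmas 2.6, 2.7]{Du}. It also deals with a
point in weight zero that positivity of the grading does not settle by itself;
see Remark~\ref{rem:one}.

Apart from generalities on derived categories, the proof of
Theorem~\ref{thm:main} quotes only Theorem~\ref{thm:span}, which gives a spanning
set for the 2-morphisms of $\UU$ and says that $\UU$ does not collapse. That
statement involves no differential, and it underlies the positivity used in
\cite{EgL} as well.

\section{Super dg theory}\label{sec:dg}

\subsection{Graded dg-supercategories}
Fix a field $\Bbbk$ of characteristic different from $2$. Vector spaces are
graded by $\Z\times\Z_2$. The two components of the bidegree are the
\emph{degree} and the \emph{parity} $|\cdot|$, and differentials have bidegree
$(2,\bar1)$. A \emph{graded dg-supercategory} $\A$ is a category whose morphism
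spaces are such complexes, with
$\partial(g\circ f)=\partial g\circ f+(-1)^{|g|}g\circ\partial f$.
We use left dg-modules, such as the representable modules $P_X=\Hom(X,-)$. The
functor $Q$ raises degrees by one, and $\Pi$ reverses parities. By a
\emph{shift} of $M$ we mean a module $Q^a\Pi^bM$.

Let $\D(\A)$ be the derived category, $\D^c(\A)$ its subcategory of compact
objects, and $K_0(\A)$ the Grothendieck group of $\D^c(\A)$. Then
\begin{equation}\label{eq:yoneda}
 M[1]\cong Q^{-2}\Pi M,\qquad
 \Hom_{\D(\A)}(Q^a\Pi^bP_X,M)=H^{(a,b)}(M(X)),
\end{equation}
and $\D^c(\A)$ consists of the direct summands of objects in the triangulated
subcategory generated by the shifts of the $P_X$. These are the standard facts
of \cite[\S\S4--5]{Ke}. Indeed, our modules are the modules over an ordinary dg
category with objects $(X,a)$, $0\le a\le3$, in which a morphism
$(X,a)\to(Y,b)$ of cohomological degree $n$ is a morphism $X\to Y$ of bidegree
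$(b-a+2n,\bar n)$.

Let $q$ and $\pi$ act on $K_0(\A)$ by $Q$ and $\Pi$. By \eqref{eq:yoneda} this
makes $K_0(\A)$ a module over $\R$. Note that $\pi=-q^2$ in $\R$ and that
$\R=\Z[q]/(q^4-1)$.

\subsection{DG 2-supercategories}
In a 2-supercategory we write $\circ$ for vertical composition and use
juxtaposition for horizontal composition. A 1-morphism also denotes its identity
2-morphism. The super interchange law, for $f\colon X\to X'$ and
$g\colon Y\to Y'$, reads
\[
 (fY')\circ(Xg)=(-1)^{|f||g|}(X'g)\circ(fY).
\]
A \emph{derivation} is a linear operator of bidegree $(2,\bar1)$ on 2-morphisms
that obeys the signed Leibniz rule for both compositions. It is a
\emph{differential} if it squares to zero. The Leibniz rules respect the super
interchange law. So, given a presentation, values prescribed on the generators
define a derivation exactly when the derivative of each defining relation holds.

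If $\UU$ carries a differential, its morphism categories ${}_\mu\UU_\la$ are
graded dg-supercategories, and one sets
$K_0(\UU,\partial)=\bigoplus_{\la,\mu}K_0({}_\mu\UU_\la)$. Derived induction
along horizontal composition is exact in each variable, commutes with shifts,
and sends $(P_X,P_Y)$ to $P_{XY}$. It therefore preserves compactness and
defines an $\R$-bilinear product with $[P_X][P_Y]=[P_{XY}]$.

\section{Grothendieck groups of positive dg-supercategories}

\begin{proposition}\label{prop:K0}
Let $\X$ be a finite set of objects of a graded dg-supercategory $\A$, and let
$\T\subset\D(\A)$ be the triangulated subcategory generated by the shifts of the
$P_X$, $X\in\X$. Assume the following.
\begin{enumerate}
\item[(a)] Every representable module lies in $\T$.
\item[(b)] For $X,Y\in\X$, the space $\Hom(X,Y)$ vanishes in negative degrees.
Its degree zero part is $\Bbbk\,\id_X\ne0$ if $X=Y$, and is zero otherwise.
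\item[(c)] For $X,Y\in\X$, the space $\Hom(X,Y)$ has no nonzero cycle of degree
one.
\end{enumerate}
Then the classes $[P_X]$, $X\in\X$, form an $\R$-basis of $K_0(\A)$.
\end{proposition}

\begin{proof}
Call $S=Q^a\Pi^bP_X$, with $X\in\X$, a \emph{cell} of height $h(S)=a$. Then
$h(S[1])=h(S)-2$, and by \eqref{eq:yoneda}, (b) and (c),
\begin{equation}\label{eq:schur}
 \text{a nonzero morphism of cells $S\to S'$ with $h(S)\le h(S')+1$ is
 invertible.}
\end{equation}
Write $\mathcal B*\mathcal C$ for the class of objects $M$ that fit in a triangle
$B\to M\to C\to B[1]$ with $B\in\mathcal B$ and $C\in\mathcal C$. This operation
is associative by the octahedral axiom. Let $\T_r$ consist of $0$ and the objects
of the classes $S_1*\dots*S_s$, for $s\le r$ cells $S_i$. Thus
$\T=\bigcup_r\T_r$.

\emph{Spanning.} By (a) it is enough to show that $\T$ is closed under direct
summands, for then $\T=\D^c(\A)$. We show by induction on $r$ that if
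$M=N\oplus N'\in\T_r$, then $N\in\T$. The case $r=0$ is trivial. We may assume
that $M\in S_1*\dots*S_r$ and $M\notin\T_{r-1}$.

If $h(S_i)>h(S_{i+1})$, then any morphism $S_{i+1}\to S_i[1]$ is zero or
invertible by \eqref{eq:schur}. So an object of $S_i*S_{i+1}$ is either
$S_i\oplus S_{i+1}$ or $0$. As $M\notin\T_{r-1}$, we may exchange the two cells.
Hence we can arrange that $h(S_1)\le\dots\le h(S_r)$. Choose morphisms
$0=M_0\to M_1\to\dots\to M_r=M$ with successive cones $S_1,\dots,S_r$.

We claim that every nonzero $g\colon S_1\to M$ has its cone in $\T_{r-1}$. Lift
$g$ to $g_i\colon S_1\to M_i$ with $i$ minimal. The composite
$S_1\to M_i\to S_i$ is nonzero by minimality, hence invertible by
\eqref{eq:schur}. Therefore $\cone(g_i)\cong M_{i-1}$, and the octahedral axiom
gives $\cone(g)\in M_{i-1}*S_{i+1}*\dots*S_r\subset\T_{r-1}$.

Now write the morphism $S_1=M_1\to N\oplus N'$ as $(f,f')$. If $f=0$, then $N$ is
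a summand of the cone of this morphism, which lies in $\T_{r-1}$, and we are done
by induction. If $f\neq0$, the claim applied to $g=(f,0)$ gives
$\cone(f)\oplus N'\in\T_{r-1}$. By induction $\cone(f)\in\T$, and so $N\in\T$.

\emph{Independence.} For $X\in\X$, let $\varphi\colon\End(X)\to\Bbbk$ be the
projection to degree zero. The morphisms $f\colon X\to Y$ with
$\varphi(g\circ f)=0$ for all $g\colon Y\to X$ form a graded submodule of $P_X$.
We have $\varphi\circ\partial=0$ by (b), so the Leibniz rule shows that this
submodule is stable under $\partial$. Let $L_X$ be the quotient. By (b), for
$Y\in\X$ the complex $L_X(Y)$ is $\Bbbk$ in bidegree zero if $Y=X$, and is zero
otherwise. Hence the sums
\[
 \chi_{X,a}(M)=\sum_{n\in\Z}(-1)^n\dim\Hom_{\D(\A)}(M,Q^aL_X[n])
 \qquad(0\le a\le3)
\]
are finite on cells, and therefore on $\T$. They define homomorphisms
$K_0(\A)\to\Z$. By \eqref{eq:yoneda},
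$\chi_{X,a}(q^c[P_Y])=\delta_{X,Y}\delta_{a,c}$ for $Y\in\X$ and $0\le c\le3$.
Since $1,q,q^2,q^3$ is a $\Z$-basis of $\R$, the $[P_X]$ are independent over
$\R$.
\end{proof}

\begin{remark}\label{rem:one}
Condition (c) is there because the differential has degree two, whereas in
\cite{Sch} it has degree one. The spanning step can fail if \eqref{eq:schur} is
known only for $h(S)\le h(S')$. On a complex elliptic curve with origin $o$, give
$\mathcal O[n]$ height $-2n$ and $\mathcal O_o[n]$ height $-2n-1$. These objects
satisfy the weaker condition. If $p\neq-p$, the triangulated category they
generate contains
$\mathcal O_p\oplus\mathcal O_{-p}=\cone(\mathcal O\to\mathcal O(2o))$. It does
not contain $\mathcal O_p$, whose determinant is not a power of $\mathcal O(o)$.
In $\UU$ the cups and caps of weight zero have degree one, so we shall verify (c)
explicitly.
\end{remark}

\section{The odd 2-category for $sl(2)$}

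\subsection{The presentation}
We use \cite[Definition 1.5]{BE} for a single odd vertex. This is the
2-supercategory studied in \cite{EgL}, where a longer equivalent presentation is
used.

\begin{definition}
The graded 2-supercategory $\UU$ has objects $\la\in\Z$. Its 1-morphisms are the
words in $\E\one_\la\colon\la\to\la+2$ and $\F\one_\la\colon\la\to\la-2$.
(Allowing formal direct sums of words does not change the module categories.)
The generating 2-morphisms are the dot, crossing, cup and cap
\[
 x\colon\E\one_\la\to\E\one_\la,\quad
 \tau\colon\E\E\one_\la\to\E\E\one_\la,\quad
 \eta\colon\one_\la\to\F\E\one_\la,\quad
 \eps\colon\E\F\one_\la\to\one_\la,
\]
of bidegrees $(2,\bar1)$, $(-2,\bar1)$, $(1+\la,\bar0)$ and $(1-\la,\bar0)$. Put
$x_1=x\E$, $x_2=\E x$, $\tau_1=\tau\E$ and $\tau_2=\E\tau$, and omit $\circ$ in
products of these. The relations are
\begin{gather}
 \tau^2=0,\qquad \tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\qquad
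 x_1\tau+\tau x_2=1=x_2\tau+\tau x_1,\label{eq:onh}\\
 (\eps\E)\circ(\E\eta)=\id_\E,\qquad
 (\F\eps)\circ(\eta\F)=\id_\F.\label{eq:adj}
\end{gather}
Finally, set
\[
 \eps_n=\eps\circ(x^n\F),\qquad \eta_n=(\F x^n)\circ\eta,\qquad
 \sigma=(\F\E\eps)\circ(\F\tau\F)\circ(\eta\E\F),
\]
so that $\sigma\colon\E\F\one_\la\to\F\E\one_\la$ has bidegree $(0,\bar1)$. One
adjoins the matrix entries of two-sided inverses to
\begin{align}
 (\sigma,\eps_0,\dots,\eps_{\la-1})^{T}&\colon
 \E\F\one_\la\to\F\E\one_\la\oplus\one_\la^{\oplus\la}
 &&(\la\ge0),\label{eq:inv+}\\
 (\sigma,\eta_0,\dots,\eta_{-\la-1})&\colon
 \E\F\one_\la\oplus\one_\la^{\oplus(-\la)}\to\F\E\one_\la
 &&(\la<0).\label{eq:inv-}
\end{align}
\end{definition}

\subsection{Morphisms of low degree}
The 2-category $\UU$ also has cups and caps of the opposite orientation. We need
only their degrees. In either direction, a cup or cap between $\one_\la$ and
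$\E\F\one_\la$ has degree $1-\la$, and one between $\one_\la$ and $\F\E\one_\la$
has degree $1+\la$.

\begin{theorem}[\cite{ElL}, {\cite[\S8]{BE}}]\label{thm:span}
\leavevmode
\begin{enumerate}
\item[(i)] Let $X,Y$ be parallel words. For each pairing of their letters by
oriented strands, choose a diagram with as few crossings as possible. Then
$\Hom(X,Y)$ is spanned by these diagrams decorated with dots, which have degree
two, and with bubbles of positive even degree.
\item[(ii)] The identity 2-morphism of each $\one_\la$ is nonzero.
\end{enumerate}
\end{theorem}

Both parts are also contained in the later nondegeneracy theorem \cite{DEL,BK},
whose full strength we do not need. Put
\[
 C_\la=\begin{cases}\E\F\one_\la,&\la\le0,\\ \F\E\one_\la,&\la>0,\end{cases}
 \qquad
 \X_\la=\{\one_\la,\ \E\one_\la,\ \F\one_\la,\ C_\la\}.
\]

\begin{lemma}\label{lem:low}
For $X\in\X_\la$, the algebra $\End(X)$ lives in even nonnegative degrees, and
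its degree zero part is $\Bbbk\,\id_X\neq0$. The spaces $\Hom(\one_\la,C_\la)$
and $\Hom(C_\la,\one_\la)$ live in degrees $\ge1+|\la|$. The degree one parts of
$\Hom(\E\F\one_0,\one_0)$ and $\Hom(\one_0,\F\E\one_0)$ are spanned by $\eps$ and
$\eta$, and $\eps_1$ and $\eta_1$ are nonzero in weight zero.
\end{lemma}

\begin{proof}
The only pairings for $\End(X)$ are the identity and, when $X=C_\la$, a cap
followed by a cup, of degree $2+2|\la|$. For the other spaces the only pairing is
a single cup or cap, of degree $1+|\la|$. By Theorem~\ref{thm:span}(i), only the
nonvanishing statements remain.

By \eqref{eq:inv+} and \eqref{eq:inv-}, the nonzero object $\one_\mu$ is a
summand of $\E\F\one_\mu$ for $\mu>0$ and of $\F\E\one_\mu$ for $\mu<0$. Since
$\la+2>0$ or $\la<0$, both $\E\one_\la$ and $\F\one_{\la+2}$ are nonzero for
every $\la$. Then \eqref{eq:adj} shows that $\eps$ and $\eta$ are nonzero in
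every weight, so $C_\la\neq0$. Next, $\eps_1$ is a split epimorphism in weight
$2$ and $\eta_1$ is a split monomorphism in weight $-2$. So $x$ is nonzero on
$\E\one_0$ and on $\E\one_{-2}$. The identities
$(\eps_1\E)\circ(\E\eta)=x=(\eps\E)\circ(\E\eta_1)$ now show that $\eps_1$ and
$\eta_1$ are nonzero in weight zero.
\end{proof}

\section{The differential and its filtrations}

\subsection{Construction of the differential}
All the weights that occur in one 2-morphism have the same parity. Put $e=1$ if
they are even and $e=0$ if they are odd.

\begin{proposition}\label{prop:diff}
There is a unique derivation $\partial$ of $\UU$ with
\begin{equation}\label{eq:d}
 \partial x=x^2,\qquad \partial\tau=1,\qquad
 \partial\eps=-e\,\eps_1,\qquad \partial\eta=e\,\eta_1,
\end{equation}
and it satisfies $\partial^2=0$.
\end{proposition}

\begin{proof}
We first differentiate \eqref{eq:onh}. We have $\partial(\tau^2)=\tau-\tau=0$,
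and both sides of the braid relation have derivative $\tau_1\tau_2+\tau_2\tau_1$.
For $\{a,b\}=\{x_1,x_2\}$,
\[
 \partial(a\tau+\tau b)=a^2\tau-a+b-\tau b^2
 =a(a\tau+\tau b-1)-(a\tau+\tau b-1)b=0 .
\]
As $\eps$ and $\eta$ are even, the left sides of \eqref{eq:adj} have derivatives
$-ex+ex=0$ and $(-e+e)\,(\F\eps)\circ(\F x\F)\circ(\eta\F)=0$.

Now consider the inverses, and omit $\circ$. In each weight the remaining
relations have the form
\[
 v_iu_j=\delta_{i,j},\qquad \textstyle\sum_iu_iv_i=1,\qquad |u_i|=|v_i| .
\]
In \eqref{eq:inv+} the $v_i$ are given and the $u_i$ are new generators. In
\eqref{eq:inv-} it is the other way around. The derivative of the first relation
is
\begin{equation}\label{eq:dvu}
 (\partial v_i)u_j+(-1)^{|v_i|}v_i\,\partial u_j=0 .
\end{equation}
In the two respective cases, this system has the unique solution
\[
 \partial u_j=-\sum_i(-1)^{|v_i|}u_i(\partial v_i)u_j,
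 \qquad\qquad
 \partial v_i=-(-1)^{|v_i|}\sum_jv_i(\partial u_j)v_j ,
\]
which we take as the definition of $\partial$ on the new generators. Multiply
\eqref{eq:dvu} by $(-1)^{|v_i|}u_i$ on the left and by $v_j$ on the right, and
sum over $i$ and $j$. The result is $\partial(\sum_iu_iv_i)=0$. Thus $\partial$
exists and is unique.

The operator $\partial^2$ obeys the unsigned Leibniz rules. It kills $x$ and
$\tau$, and
\[
 \partial^2\eps=-e(1-e)\eps_2=0,\qquad \partial^2\eta=e(1-e)\eta_2=0 .
\]
It therefore kills the matrices \eqref{eq:inv+} and \eqref{eq:inv-}, and hence
their inverses.
\end{proof}

For $\alpha\in\Bbbk^\times$ put $\partial_\alpha=\alpha\partial$. The
differential of \cite[Definition 7.3]{EgL} takes the same values as
$\partial_\alpha$ on $x,\tau,\eps,\eta$, so by uniqueness the two are equal.

\begin{lemma}\label{lem:zero}
If a word $X$ contains $\E\E$ or $\F\F$, then $P_X$ is acyclic.
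\end{lemma}

\begin{proof}
It suffices to show that $\id_{\E\E}$ and $\id_{\F\F}$ are boundaries. For then
$\id_X=\partial t$ for some $t$, and each homogeneous cycle $g\in P_X$ equals
$\pm\partial(g\circ t)$.

We have $\id_{\E\E}=\partial\tau$. For $\F\F$, put
$\eps^{(2)}=\eps\circ(\E\eps\F)$ and $\eta^{(2)}=(\F\eta\E)\circ\eta$, and for
$f\in\End(\E\E)$ put
\[
 f^*=(\F\F\eps^{(2)})\circ(\F\F f\F\F)\circ(\eta^{(2)}\F\F)\in\End(\F\F).
\]
Then $1^*=\id_{\F\F}$ by \eqref{eq:adj}. With $s=x_1+x_2$, formula \eqref{eq:d}
gives $\partial\eps^{(2)}=-e\,\eps^{(2)}\circ(s\F\F)$ and
$\partial\eta^{(2)}=e\,(\F\F s)\circ\eta^{(2)}$. Since $s\tau+\tau s=2$,
\[
 \partial(\tau^*)=(-e\,s\tau+1-e\,\tau s)^*=(1-2e)\,\id_{\F\F}=\pm\id_{\F\F}.
 \qedhere
\]
\end{proof}

\subsection{Filtrations on $\E\F$ and $\F\E$}
From $\partial(x^n)=\dodd{n}\,x^{n+1}$ and \eqref{eq:d} we get
\begin{equation}\label{eq:dn}
 \partial\eps_n=(\dodd{n}-e)\,\eps_{n+1},\qquad
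 \partial\eta_n=(\dodd{n}+(-1)^ne)\,\eta_{n+1}.
\end{equation}
In weight $\la$, both coefficients vanish when $n\not\equiv\la\pmod2$. In
particular, \emph{the last entries $\eps_{\la-1}$ and $\eta_{-\la-1}$ of
\eqref{eq:inv+} and \eqref{eq:inv-} are cycles.} Differentiating the three
factors of $\sigma$ replaces $\tau$ by $-e\,x_2\tau+1-e\,\tau x_1=1-e$. Hence
\begin{equation}\label{eq:dsigma}
 \partial\sigma=(1-e)\,\eta\circ\eps .
\end{equation}

\begin{proposition}\label{prop:filt}
Let $V$ be a word with source $\la$ and $W$ a word with target $\la$.
\begin{enumerate}
\item[(i)] If $\la\ge0$, then $P_{V\E\F W}$ has a filtration by dg submodules
with subquotients $\Pi P_{V\F\E W}$ and $Q^{1-\la+2n}\Pi^nP_{VW}$ for
$0\le n<\la$.
\item[(ii)] If $\la<0$, then $P_{V\F\E W}$ has a filtration by dg submodules with
subquotients $\Pi P_{V\E\F W}$ and $Q^{-1-\la-2n}\Pi^nP_{VW}$ for $0\le n<-\la$.
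\end{enumerate}
\end{proposition}

\begin{proof}
The operation $f\mapsto VfW$ commutes with $\circ$ and $\partial$, so we drop $V$
and $W$ from the notation.

(i) By \eqref{eq:inv+}, each element of $P_{\E\F}$ is uniquely of the form
$g\circ\sigma+\sum_{0\le n<\la}g_n\circ\eps_n$. Let $N_j$ be the submodule
generated by the $\eps_n$ with $j\le n<\la$, so that
\[
 0=N_\la\subset\dots\subset N_0\subset P_{\E\F}.
\]
By \eqref{eq:dn} we have $\partial\eps_j\in N_{j+1}$ for $0\le j<\la$. By
\eqref{eq:dsigma} we have $\partial\sigma\in N_0$, because $\la\geq1$ if $e=0$.
So these are dg submodules, and the subquotients are freely generated by the
cycles $\eps_j$ and $\sigma$. Their bidegrees $(1-\la+2j,\bar j)$ and $(0,\bar1)$
give the stated shifts.

(ii) Put $m=-\la$. By \eqref{eq:inv-}, the map
$g\mapsto(g\circ\sigma,g\circ\eta_0,\dots,g\circ\eta_{m-1})$ is a bijection
$P_{\F\E}\to P_{\E\F}\oplus P_{\one}^{\oplus m}$. Let $N_j$ consist of those $g$
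with $g\circ\eta_n=0$ for $j\le n<m$, so that
\[
 N_0\subset\dots\subset N_m=P_{\F\E}.
\]
For $g\in N_{j+1}$ and $j\le n<m$, formula \eqref{eq:dn} gives
$g\circ\partial\eta_n=0$, and so
$\partial(g\circ\eta_n)=(\partial g)\circ\eta_n$. Hence every $N_j$ is a dg
submodule, and $g\mapsto g\circ\eta_j$ is an isomorphism
$N_{j+1}/N_j\to P_\one$ of bidegree $(1+\la+2j,\bar j)$. For $g\in N_0$ we have
$g\circ\eta=0$, so $g\circ\partial\sigma=0$ by \eqref{eq:dsigma}. Thus
$g\mapsto g\circ\sigma$ is an isomorphism $N_0\to P_{\E\F}$ of bidegree
$(0,\bar1)$.
\end{proof}

\section{The covering algebra and its specializations}\label{sec:cov}

In $\R$, the $(q,\pi)$-integer $[\la]=((\pi q)^\la-q^{-\la})/(\pi q-q^{-1})$,
read as a Laurent polynomial, becomes $q^{1-\la}\dodd{\la}$.

\begin{definition}[{\cite[Proposition 8.4]{EgL}}]
The $\R$-algebra $\U_\R$ is generated by orthogonal idempotents $1_\la$,
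$\la\in\Z$, and elements $E1_\la=1_{\la+2}E$ and $F1_\la=1_{\la-2}F$, subject to
\begin{equation}\label{eq:rel}
 E^21_\la=F^21_\la=0,\qquad
 EF1_\la-\pi FE1_\la=q^{1-\la}\dodd{\la}\,1_\la .
\end{equation}
\end{definition}

The second relation reorders a monomial modulo shorter ones. So $\U_\R$ is
spanned by the set $\mathbb B$ of elements $1_\la$, $E1_\la$, $F1_\la$ for all
$\la$, together with $EF1_\la$ for $\la\le0$ and $FE1_\la$ for $\la>0$.

We record how $\U_\R$ is related to more familiar algebras; only
Corollary~\ref{cor:main} uses this. Up to factors of $\pi$, the elements of
$\mathbb B$ are distinct members of the canonical basis of the integral covering
algebra \cite[Theorem 6.2]{CW}. So $\U_\R$ is the subalgebra generated by the
$E1_\la$, $F1_\la$ and $1_\la$ in the base change of that algebra to $\R$, and
the same holds after any further specialization. (The higher divided powers lie
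outside this subalgebra.) At $\pi=1$ we have $\R/(\pi-1)=\Z[\sqrt{-1}]$, and the
subalgebra is the idempotented small quantum group
$\dot u_{\sqrt{-1}}(\mathfrak{sl}_2)$.

At $\pi=-1$ we have $q^2=1$. Setting $q=-1$ as well gives the $q$-less ring
$\U^1$, defined over $\Z$ by $E^2=F^2=0$ and
$(EF+FE)1_\la=\dodd{\la}\,1_\la$. These are the defining relations of
$\U(\mathfrak{gl}(1|1))$ on the weights $(\la_1,\la_2)$ with
$\la_1+\la_2\in\{0,1\}$, where $\la=\la_1-\la_2$ and $EF+FE$ acts by the quantum
integer $[\la_1+\la_2]$. As $\U^1$ is free over $\Z$, it is a subring of
$\U(\mathfrak{gl}(1|1))$.

\section{Categorification results}

\begin{theorem}\label{thm:main}
For every $\alpha\in\Bbbk^\times$ there is an isomorphism of $\R$-algebras
\[
 \U_\R\longrightarrow K_0(\UU,\partial_\alpha),\qquad
 1_\la\mapsto[P_{\one_\la}],\quad
 E1_\la\mapsto[P_{\E\one_\la}],\quad
 F1_\la\mapsto[P_{\F\one_\la}].
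\]
It takes $\mathbb B$ to the $\R$-basis $\{[P_X]: X\in\X_\la,\ \la\in\Z\}$.
\end{theorem}

\begin{proof}
Multiplying the differential of every module by $\alpha$ identifies the dg-modules
for $\partial$ with those for $\partial_\alpha$, so we may take $\alpha=1$. Fix
$\la$ and $\mu$. We apply Proposition~\ref{prop:K0} to ${}_\mu\UU_\la$ and the
set $\X$, possibly empty, of words in $\X_\la$ with target $\mu$.

For (a), we show that $P_Y\in\T$ by induction on the length of the word $Y$. Once
the shorter words are known to lie in $\T$, Proposition~\ref{prop:filt} shows
that $P_{V\E\F W}\in\T$ if and only if $P_{V\F\E W}\in\T$. So we may permute the
letters of $Y$ freely. If some letter occurs twice, we bring two copies together
and apply Lemma~\ref{lem:zero}. Otherwise a permutation of $Y$ belongs to $\X$.

Condition (b) is part of Lemma~\ref{lem:low}. So is (c), except for morphisms
between $\one_0$ and $\E\F\one_0$. In weight zero, $\partial\eps=-\eps_1\ne0$ and
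$\partial\eta=\eta_1\neq0$. By Lemma~\ref{lem:low}, neither
$\Hom(\E\F\one_0,\one_0)$ nor $\Hom(\one_0,\F\E\one_0)$ has a nonzero cycle of
degree one. The latter space is identified with $\Hom(\one_0,\E\F\one_0)$ by
$\sigma$, which is an invertible cycle of degree zero by \eqref{eq:inv+} and
\eqref{eq:dsigma}. This proves (c).

Thus the $[P_X]$, for $X\in\X_\la$ and $\la\in\Z$, form an $\R$-basis of
$K_0(\UU,\partial)$. In particular, the rule $[P_X][P_Y]=[P_{XY}]$ makes it an
associative algebra. The first relation of \eqref{eq:rel} holds in it by
Lemma~\ref{lem:zero}. For the second, we use Proposition~\ref{prop:filt} and
$q^{\pm2}\pi=-1$ to get
\[
 [P_{\E\F\one_\la}]-\pi[P_{\F\E\one_\la}]=
 \begin{cases}
  q^{1-\la}\sum_{n=0}^{\la-1}(-1)^n\,[P_{\one_\la}],&\la\ge0,\\[3pt]
  -\pi q^{-1-\la}\sum_{n=0}^{-\la-1}(-1)^n\,[P_{\one_\la}],&\la<0.
 \end{cases}
\]
Since $-\pi=q^2$, the right side is $q^{1-\la}\dodd{\la}[P_{\one_\la}]$ in both
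cases. So the homomorphism is well defined. It carries the spanning set
$\mathbb B$ bijectively onto a basis, and is therefore an isomorphism.
\end{proof}

\begin{corollary}\label{cor:main}
The same assignment gives isomorphisms
\[
 \dot u_{\sqrt{-1}}(\mathfrak{sl}_2)\cong K_0(\UU,\partial_\alpha)|_{\pi=1},
 \qquad
 \U_\R|_{\pi=-1}\cong K_0(\UU,\partial_\alpha)|_{\pi=-1}.
\]
At $q=-1$, the second identifies the Grothendieck ring with the $q$-less subring
$\U^1$ of $\U(\mathfrak{gl}(1|1))$.
\end{corollary}

\begin{proof}
Change the base ring in Theorem~\ref{thm:main} and use Section~\ref{sec:cov}.
\end{proof}

\end{document}
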